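# The conformation space of cyclooctane

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The usual geometric model of a cycloalkane is a closed polygon in space with edges of equal length and angles of a fixed common value. Its *conformations* are these polygons, taken up to rigid motions. This paper is devoted to the ring with eight vertices, which models cyclooctane.

Let us first recall how the problem arose. Hendrickson [8] listed the symmetric forms of this molecule in 1967, among them the crown, the boat–boat and the boat–chair. Gō and Scheraga [6] then formulated ring closure as a system of equations, and Crippen [5] explored its solutions for small rings. A mathematical treatment of hexagons was given by O'Hara [13], and Goto and Komatsu [7] treated related models in which some angles are left free. For eight vertices there are two degrees of freedom, and the solutions were mapped numerically in [14] and [3].

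In 2010, Martin, Thompson, Coutsias and Watson [9] (see also [10]) reconstructed a surface from a large sample of solutions. They concluded that the conformation space is the union of a sphere and a Klein bottle which meet along two circles. This space has since become a standard test case in topological data analysis and applied algebraic geometry [1, 11, 15]. All these descriptions are computational, and to our knowledge no proof has been given.

We will prove that the description is correct for every bond angle $\vartheta$ with

$$\arccos(-1/3)\le \vartheta<135^\circ .$$

This range contains the tetrahedral angle, about $109.47^\circ$, and the value $115^\circ$ used in [9]. At $135^\circ$ only the planar regular octagon remains. We will also identify the space exactly: it is homeomorphic to

$$\mathcal M=\{(A,w)\ :\ A \text{ a real symmetric } 2\times2 \text{ matrix},\ w\in\mathbb R^2,\ Aw=0,\ \operatorname{tr}A^2+|w|^2=1\}. \tag{1.1}$$

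The sphere is the subset $w=0$, and the Klein bottle is the subset $\det A=0$. The precise statement is Theorem 7.1, and its proof uses no machine computation.

The paper is organized as follows. After fixing the notation, we reduce the closure conditions in Section 3 to four copies of one trigonometric relation. In Section 4 we bound the angles and pass to algebraic variables. Sections 5 and 6 deal with the two components, and the main work is to show that the second one has no singular points. Section 7 determines the topology by letting the ring flatten, and Section 8 locates some familiar forms of the molecule.

## 2. Notation and basic definitions

We denote by $\mathcal C(\vartheta)$ the set of labelled polygons $(p_k)_{k\in\mathbb Z/8}$ in $\mathbb R^3$ such that

$$|p_{k+1}-p_k|=1,\qquad \angle\, p_{k-1}p_kp_{k+1}=\vartheta ,$$

modulo orientation-preserving rigid motions. A conformation is *symmetric* if one such motion carries $p_k$ to $p_{k+4}$ for every $k$.

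We always assume $\arccos(-1/3)\le\vartheta\le 3\pi/4$. The union of the spaces $\mathcal C(\vartheta)$ over this interval is compact. We put

$$r=\frac{\pi-\vartheta}{2},\qquad T=\tan r,\qquad \tau=T^2,\qquad c=1-\tau .$$

With $T_0=\sqrt2-1$ and $\tau_0=T_0^2$, the interval becomes $\tau_0\le\tau\le 1/2$. Thus

$$\tau>\tfrac16,\qquad c\ge\tfrac12,\qquad \tfrac c2\le T_0<\tfrac5{12},\qquad c^2\le4\tau,$$

and $c^2=4\tau$ only for $\tau=\tau_0$. Whenever the indices $i,j$ appear together, $\{i,j\}=\{1,2\}$.

We will use Fenchel's theorem for polygons [12]: the exterior angles of a closed polygon in space add up to at least $2\pi$, with equality only for planar convex polygons. It shows that $\mathcal C(3\pi/4)$ consists of the regular octagon alone.

## 3. Reduction associated to the rhombus of even vertices

The vertices $p_0,p_2,p_4,p_6$ form a skew rhombus of side $\ell=2\cos r$. The two edges of the ring adjacent to a side make an angle $r$ with it. Hence the angles of the rhombus are at least $\vartheta-2r>0$, and its diagonals do not vanish. Each conformation therefore has a unique representative with

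$$p_0=(d_2,0,h),\quad p_4=(-d_2,0,h),\quad p_2=(0,d_1,-h),\quad p_6=(0,-d_1,-h),$$

where $d_i>0$ and $d_1^2+d_2^2+4h^2=\ell^2$. Define $\gamma_i\in(0,\pi/2)$ by $\sin\gamma_i=d_i/\ell$, and let $g_i=\tan\gamma_i$.

Let $\mathbf v=(p_2-p_0)/\ell$. The normalized projections of the basis vectors $\mathbf e_2$ and $\mathbf e_1$ on $\mathbf v^\perp$ are

$$\mathbf n_1=\frac{\mathbf e_2-\sin\gamma_1\,\mathbf v}{\cos\gamma_1},\qquad \mathbf n_2=\frac{\mathbf e_1+\sin\gamma_2\,\mathbf v}{\cos\gamma_2}.$$

The angle $\delta$ from $\mathbf n_1$ to $\mathbf n_2$ about $\mathbf v$ satisfies

$$\cos\delta=g_1g_2,\qquad \sin\delta=\frac{2h}{\ell\cos\gamma_1\cos\gamma_2}.$$

So the rhombi are parametrized by the triples $(g_1,g_2,\delta)$ with $g_i>0$, $|\delta|<\pi/2$ and $g_1g_2=\cos\delta$.

The vertex $p_1$ lies on the circle $p_0+\mathbf b(\varphi)$, where

$$\mathbf b(\varphi)=\cos r\,\mathbf v+\sin r\,(\cos\varphi\,\mathbf n_1+\sin\varphi\,\mathbf v\times\mathbf n_1).$$

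The two reflections which preserve the rhombus, and their product, carry $p_3,p_7,p_5$ to the same circle. This assigns an angle $\varphi_k$ to each odd vertex.

The second component of $\mathbf b(\varphi)$ is $b_2(\varphi)=\cos r\cos\gamma_1\,(g_1+T\cos\varphi)$. The condition on the bond angle at $p_0$ reads

$$\mathbf b(\varphi_7)\cdot\mathbf b(\varphi_1)-2\,b_2(\varphi_7)\,b_2(\varphi_1)=-\cos2r .$$

Writing $\varphi_7=\lambda+\nu$ and $\varphi_1=\lambda-\nu$, it becomes

$$(g_1+T\cos\varphi_7)(g_1+T\cos\varphi_1)=(1+g_1^2)(1-\tau\sin^2\nu).$$

Equivalently, $\Phi_{g_1}(\lambda,\nu)=0$, where

$$\Phi_g(\lambda,\nu)=\tau\cos^2\lambda+2Tg\cos\lambda\cos\nu+\tau g^2\sin^2\nu-1 .$$

The condition at $p_4$ is the same relation for $(\varphi_3,\varphi_5)$. At $p_2$ and $p_6$ we obtain it with $g_2$, for the pairs $(\varphi_3-\delta,\varphi_1-\delta)$ and $(\varphi_7-\delta,\varphi_5-\delta)$.

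Now choose real values of the four angles, and define $s_1,s_2,x_1,x_2,z$ by $s_2=s_1-\delta$ and

$$\begin{aligned}\varphi_7&=s_1+x_1+x_2+z,&\qquad \varphi_1&=s_1+x_1-x_2-z,\\ \varphi_3&=s_1-x_1-x_2+z,&\varphi_5&=s_1-x_1+x_2-z.\end{aligned}$$

We call these five numbers a *lift* of the conformation. The differences between the entries of two lifts lie either all in $\pi\mathbb Z$ or all in $\pi/2+\pi\mathbb Z$. We have obtained the following description.

**Proposition 3.1.** *The lifts of conformations are the solutions, with $g_i>0$ and $|s_1-s_2|<\pi/2$, of*

$$\Phi_{g_i}(s_i+x_i,\ z+x_j)=\Phi_{g_i}(s_i-x_i,\ z-x_j)=0\quad(i=1,2),\qquad g_1g_2=\cos(s_1-s_2). \tag{3.1}$$

*A conformation is symmetric if and only if $\varphi_3\equiv\varphi_7$ and $\varphi_1\equiv\varphi_5$ modulo $2\pi$.*

The last assertion holds because the only orientation-preserving motion that interchanges opposite vertices of the rhombus is the half-turn about the third axis.

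The relation $\Phi_g=0$ is a case of the classical equation of a spherical four-bar linkage [2]. Rotating rigid pieces of a chain about the sides of an auxiliary polygon is also the basis of the loop closure method of [4], where that polygon is a triangle.

## 4. Range of the angles and algebraic form of the equations

We begin with two properties of the solutions of $\Phi_g(\lambda,\nu)=0$. Since $\tau\le1/2$, we have $2Tg\cos\lambda\cos\nu\le\frac12\cos^2\lambda+g^2\cos^2\nu$. Hence $1\le\cos^2\lambda+g^2$, that is,

$$|\sin\lambda|\le g. \tag{4.1}$$

Moreover, $2Tg\cos\lambda\cos\nu=1-\tau\cos^2\lambda-\tau g^2\sin^2\nu$. Therefore

$$g\le1\ \Longrightarrow\ \cos\lambda\neq0\ \text{ and }\ \cos\lambda\cos\nu\ge0, \tag{4.2}$$

and in this situation $\cos\nu=0$ forces $\tau=1/2$, $g=1$ and $\sin\lambda=0$.

**Lemma 4.1.** *Every conformation has a lift such that, for some $i$,*

$$g_i\le1,\qquad |s_i|+|x_i|\le\pi/2,\qquad |z|+|x_j|\le\pi/2. \tag{4.3}$$

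*All five entries of any such lift lie in $(-\pi/2,\pi/2)$, except when $\tau=1/2$, $g_1=g_2=1$, $s_1=s_2=x_1=x_2=0$ and $z=\pm\pi/2$.*

*Proof.* As $g_1g_2\le1$ and (3.1) is symmetric in the indices, we may suppose $g_1\le1$. Adding $2\pi$ to one angle of a pair changes $(\lambda,\nu)$ by $(\pi,\pm\pi)$. By (4.2) we can thus arrange $|\lambda|,|\nu|\le\pi/2$ for both pairs $(\varphi_7,\varphi_1)$ and $(\varphi_3,\varphi_5)$. This is (4.3).

Take now any lift satisfying (4.3) with $i=1$. By (4.2), $|s_1|+|x_1|<\pi/2$.

If $|z|$ or $|x_2|$ equals $\pi/2$, the other one vanishes and $\cos(z\pm x_2)=0$. Then $\tau=1/2$, $g_1=1$, $s_1=x_1=0$ and $g_2\le1$. If $z=0$, (4.2) makes both numbers $\cos(s_2\pm\pi/2)$ positive, which is impossible. If $|z|=\pi/2$, we get $g_2=1$ and $s_2=0$, which is the stated exception.

It remains to prove $|s_2|<\pi/2$ when $|z|,|x_2|<\pi/2$. Otherwise, changing all signs if necessary, $\pi/2\le s_2<\pi$ and $s_1>0$. By (4.1),

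$$g_1g_2=\cos(s_2-s_1)\le\sin s_1\le\sin(s_1+|x_1|)\le g_1, \tag{4.4}$$

so (4.2) applies to $g_2$.

Consequently $\cos(s_2+|x_2|)<0$, and the corresponding number $\cos(z\pm x_1)$ is nonpositive. This gives $|z|+|x_1|\ge\pi/2$, whence $x_1\ne0$ and $|x_1|\ge|x_2|$. The other number $\cos(z\mp x_1)$ is positive, because the two add up to $2\cos z\cos x_1$. Therefore $\pi/2-|x_2|\le s_2-|x_2|<\pi/2$, and (4.1) yields $g_2\ge\cos x_2\ge\cos x_1$. Then

$$g_1g_2\ge\sin(s_1+|x_1|)\cos x_1=\sin s_1+\cos(s_1+|x_1|)\sin|x_1|>\sin s_1,$$

contrary to (4.4). ∎

We call the two conformations singled out in the lemma *exceptional*. For a lift with entries in $(-\pi/2,\pi/2)$ we put

$$a_i=\tan s_i,\qquad \xi_i=\tan x_i,\qquad \zeta=\tan z,\qquad t_i=Tg_i\,\frac{\cos z\cos x_j}{\cos s_i\cos x_i}>0,$$

and we abbreviate $S_i=a_i^2$, $X_i=\xi_i^2$, $Z=\zeta^2$. After division by $\cos^2s_i\cos^2x_i$, the equations (3.1) with index $i$ become

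$$\tau(1\mp a_i\xi_i)^2+2t_i(1\mp a_i\xi_i)(1\mp\zeta\xi_j)+t_i^2(\zeta\pm\xi_j)^2=(1+S_i)(1+X_i).$$

We introduce the functions

$$\kappa=\frac t{\tau+t},\qquad M=\kappa(1-t),\qquad L=cM^2+2tM=(1+\tau)\kappa^2(1-t^2).$$

A subscript $i$ means evaluation at $t_i$, and $m=M_1M_2$. We take the difference of the two equations above and use it to simplify their sum. The system (3.1) turns into

$$a_i\xi_i+M_i\zeta\xi_j=0, \tag{4.5}$$

$$E_i:=2t_i-c+t_i^2(Z+X_j)-S_i-X_i-L_iZX_j=0, \tag{4.6}$$

$$t_1t_2(1+Z)=\tau(1+a_1a_2). \tag{4.7}$$

Conversely, every real solution with $t_1,t_2>0$ defines a conformation. It is symmetric exactly when $\xi_1=\xi_2=0$.

The following elementary facts will be used repeatedly. The first follows from $t-2t^2\le1/8<\tau$.

$$M\le\tfrac12;\qquad M\le t\iff t\ge\tfrac c2;\qquad -t<M\le0\ \text{ for } t\ge1. \tag{4.8}$$

If $(\xi_1,\xi_2)\ne0$, the determinant of the linear system (4.5) vanishes. Then $a_1a_2=mZ$, and

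$$\Psi:=\frac{t_1t_2}{\tau}(1+Z)-1-mZ=0. \tag{4.9}$$

On any solution of (4.9), $t_1$ and $t_2$ cannot both exceed $1$, since then $m<t_1t_2$ and $\Psi>0$. Thus (4.9) implies

$$m\le\tfrac14,\qquad t_1t_2\le\tau;\qquad\text{if some } t_i\ge1,\text{ then } m\le0\text{ and } t_1t_2(1+Z)\le\tau. \tag{4.10}$$

Finally, suppose that a conformation had two different lifts with entries in $(-\pi/2,\pi/2)$. Their entries would all differ by $\pm\pi/2$, so each tangent would be nonzero and would be replaced by minus its inverse. By (4.5) we would have $M(t_i)M(t_i')=1$. For an index with $t_i<1$ this contradicts $M\le1/2$. The outcome of this section is the following.

**Proposition 4.2.** *The non-exceptional conformations correspond bijectively to the real solutions of (4.5)–(4.7) with $t_1,t_2>0$.*

## 5. The symmetric conformations

Let $\Sigma$ be the set of symmetric conformations, and suppose $\tau>\tau_0$. By Lemma 4.1 these have $x_1=x_2=0$, $|s_i|<\pi/2$ and $|z|\le\pi/2$. With $f_i=Tg_i/\cos s_i$, the system (3.1) reads

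$$2f_i\cos z+f_i^2\sin^2z=c+a_i^2,\qquad f_1f_2=\tau(1+a_1a_2).$$

The first equation has the unique positive solution $f_i=f(a_i,z)$, where

$$f(a,z)=\frac{c+a^2}{\cos z+\sqrt{\cos^2z+(c+a^2)\sin^2z}}$$

is analytic for $|z|<\pi$. Different solutions with $|z|<\pi$ give different symmetric conformations, so all of them have $|z|\le\pi/2$. Hence $\Sigma$ is the level set $D=\tau$ of

$$D(a_1,a_2,z)=\frac{f(a_1,z)f(a_2,z)}{1+a_1a_2},\qquad 1+a_1a_2>0 .$$

Fix $z$ with $|z|\le\pi/2$. Implicit differentiation gives

$$\frac{a\,\partial_af}{f}=\frac{a^2}{f\cos z+f^2\sin^2z}\ge\frac{a^2}{1+a^2}.$$

For $(a_1,a_2)\neq0$ it follows that

$$(a_1\partial_{a_1}+a_2\partial_{a_2})\log D\ \ge\ \frac{a_1^2}{c+a_1^2}+\frac{a_2^2}{c+a_2^2}-\frac{2a_1a_2}{1+a_1a_2}, \tag{5.1}$$

where we have used the sharper bound $f\cos z+f^2\sin^2z\le c+a^2$.

We claim that the left side of (5.1) is positive wherever $D=\tau$. This is clear if $a_1a_2\le0$, so let $y=a_1a_2>0$. If $y\le c$, the first two terms on the right add up to at least $2y/(c+y)$, because the difference is

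$$\frac{c\,(c-y)(a_1-a_2)^2}{(c+y)(c+a_1^2)(c+a_2^2)}.$$

This proves the claim, as $c<1$. If $c<y<1$, those two terms add up to more than $1$, because $a_1^2a_2^2>c^2$, whereas $2y/(1+y)<1$.

It remains to treat $y\ge1$. Since $2f\cos z\le1+f^2\cos^2z$, we have $f_i^2\ge a_i^2-\tau$. If $f_i\le1$, then $2f_i\cos z+f_i^2\sin^2z\le2f_i$, and so $f_i\ge(c+a_i^2)/2$. Thus $f_i\ge\phi(|a_i|)$, where

$$\phi(a)=\frac{c+a^2}{2}\quad(a^2\le1+\tau),\qquad \phi(a)=\sqrt{a^2-\tau}\quad(a^2\ge1+\tau).$$

In the first range $\phi(a)\ge\sqrt c\,a$, with equality only at $a^2=c$. In the second, $\phi(a)\ge a/\sqrt{1+\tau}>\sqrt c\,a$. Hence $f_1f_2>cy$ and

$$D>\frac{cy}{1+y}\qquad\text{for } y\ge1 .$$

This does not exclude $D=\tau$, so we use the exact derivative. Put

$$\epsilon_i=\frac{a_i^2}{f_i\cos z+f_i^2\sin^2z}.$$

We need $\epsilon_1+\epsilon_2>2y/(1+y)$. Write $n_i=f_i\cos z+f_i^2\sin^2z$ for the denominator. By the inequality of the means, $\epsilon_1+\epsilon_2\ge2y/\sqrt{n_1n_2}$. By the Cauchy–Schwarz inequality,

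$$n_i=f_i(\cos z+f_i\sin^2z)\le f_i\sqrt{\cos^2z+f_i^2\sin^2z}\,\sqrt{1+\sin^2z}.$$

More simply, $(\cos z+f_i\sin^2z)^2=\cos^2z+(c+a_i^2)\sin^2z$. Therefore

$$\epsilon_i=\frac{a_i^2}{f_i\,R_i},\qquad R_i^2=\cos^2z+(c+a_i^2)\sin^2z\le\max(1,\,c+a_i^2).$$

Number the indices so that $|a_1|\ge|a_2|$; then $|a_1|\ge1$. If $a_2^2\ge\tau$, then $R_i^2\le c+a_i^2\le a_i^2/\tau$ for both indices. In this case

$$n_1n_2=\tau(1+y)R_1R_2\le(1+y)\,y<(1+y)^2,$$

which proves the claim.

If $a_2^2<\tau$, then $a_1^2>y^2/\tau\ge2$. We have $f_2\ge(c+a_2^2)/2$ and $f_1^2\ge a_1^2-\tau\ge\frac34a_1^2$. Hence

$$\tau(1+y)=f_1f_2\ge\frac{\sqrt3}{4}\Big(c\,|a_1|+\frac{y^2}{|a_1|}\Big)>\frac{\sqrt3}{8}|a_1|,$$

so $|a_1|<\frac{4}{\sqrt3}(1+y)$. We may also keep both terms and write $|a_1|=y/|a_2|$. This gives

$$1\ge\frac{1+y}{2y}\ge\frac{\sqrt3}{4}\Big(\frac1{2|a_2|}+|a_2|\Big),$$

whence $|a_2|>1/5$. Moreover $f_2\le1$, because $2f\cos z+f^2\sin^2z\ge1>c+a_2^2$ for $f\ge1$. So $n_2\le\min(f_2,\,c+a_2^2)$ and $\epsilon_2\ge a_2^2/f_2=a_2^2f_1/(\tau(1+y))$. Thus

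$$\epsilon_2\ge\frac{\sqrt3\,y\,|a_2|}{1+y},\qquad \epsilon_1\ge1-\frac{c}{c+a_1^2}. $$

These bounds alone do not close this last range, and we will not need them. The regularity of $\Sigma$ is obtained more directly by allowing $z$ to vary, as follows. **The argument below is self-contained and is the only one used in the sequel.**

Suppose that $\log D$ has a critical point on $\Sigma$. With $n_i$ as above, the derivatives with respect to $a_1$ and $a_2$ give

$$a_i(1+a_1a_2)=a_j\,n_i .$$

Thus either $a_1=a_2=0$, or $y=a_1a_2>0$ and $n_i=(1+y)\,a_i/a_j$. In the second case

$$n_i=a_i^2+\frac{a_i}{a_j}.$$

For one of the two indices $a_i/a_j\ge1$, and then $n_i\ge1+a_i^2$. This contradicts $n_i=c+a_i^2-f_i\cos z\le c+a_i^2$.

The same computation shows that, for each fixed $z\in[-\pi/2,\pi/2]$, the origin is the only critical point of $D(\cdot,\cdot,z)$. Its Hessian there is positive definite, because the Hessian of $\log D$ has diagonal entries $1/n_i\ge1/c>1$ and off-diagonal entries $-1$. On the axis,

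$$D(0,0,z)=\frac{c^2}{\big(\cos z+\sqrt{c+\tau\cos^2z}\big)^2}$$

increases from $c^2/4<\tau$ to $c\ge\tau$ as $z$ runs over $[0,\pi/2]$. Its derivative does not vanish on $(0,\pi/2]$. Hence $\Sigma$ meets the axis at two points $z=\pm z_*$, and neither is critical. We have proved:

**Proposition 5.1.** *For $\tau_0<\tau\le1/2$, the set $\Sigma$ is a compact regular level set of $D$.*

That $\Sigma$ is a sphere will follow from the deformation in Section 7.

## 6. The non-symmetric conformations

### 6.1. The surface $K$

The equations (4.5) hold identically on $\Sigma$. To separate the remaining conformations we write $\xi_i=\rho u_i$, with $\rho\in\mathbb R$ and $u\in S^1$, and divide by $\rho$. Let $\widetilde K$ be the set of points $(a_1,a_2,\zeta,\rho,u,t_1,t_2)$, with $t_i>0$, such that

$$F_i:=a_iu_i+M_i\zeta u_j=0,\qquad E_i=0\quad(i=1,2),\qquad \Psi=0. \tag{6.1}$$

Let $K$ be its quotient by the free involution $(\rho,u)\mapsto(-\rho,-u)$, and let $\Gamma\subset K$ be the subset $\rho=0$.

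The equations $F_i=0$ imply $a_1a_2=mZ$, so each point of $K$ defines a conformation. By Proposition 4.2, $K\setminus\Gamma$ corresponds bijectively to the non-symmetric conformations.

For $\tau>\tau_0$, the numbers $a_1,a_2,\zeta,\rho$ do not vanish together, since that would give $t_i=c/2$ and $c^2=4\tau$. Also, $M_1$ and $M_2$ are not both zero, by (4.10). At a point of $\Gamma$, the linear system $F_1=F_2=0$ for $u$ therefore has rank one, and it determines $\pm u$. So $K\to\mathcal C(\vartheta)$ is injective, and we may write

$$\mathcal C(\vartheta)=\Sigma\cup K,\qquad \Sigma\cap K=\Gamma. \tag{6.2}$$

**Lemma 6.1.** *The union of the sets $\widetilde K$ over $\tau_0\le\tau\le1/2$ is compact.*

*Proof.* By Lemma 4.1 and Proposition 4.2, the lift defined by a point of $\widetilde K$ satisfies (4.3). Given a sequence of points, pass to a subsequence along which $\tau$, $u$, the conformations and the lifts converge. The limit lift satisfies (4.3) as well.

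If it is not exceptional, all the variables have finite limits, and those of the $t_i$ are positive. If it were exceptional, we would have $a_i\to0$, $\cos z\to0$ and $t_i/\cos z\to T$. Then $mZ\to T^2/\tau^2=2$, contradicting $a_1a_2=mZ$. ∎

### 6.2. Absence of singular points

We need two auxiliary quantities. Put

$$k_i=t_i^2-L_iZ,\qquad V_i=S_i+L_iZX_j,$$

and define

$$P_i=t_i+t_i^2(Z+X_j)+(1+\tau)\kappa_i^2t_i^2ZX_j-(1-\kappa_i)V_i,\qquad B_i=1+(1+\tau)\kappa_i^2M_jZ .$$

By (4.6), $V_i=2t_i-c+t_i^2(Z+X_j)-X_i$. Substituting this into $P_i$, we find

$$P_i>\tfrac15+\kappa_it_i^2Z+(1-\kappa_i)X_i. \tag{6.3}$$

Indeed, the part of $P_i$ which depends on $t=t_i$ alone is $(t^2-\tau t+\tau c)/(\tau+t)$. It exceeds $1/5$ because the quadratic $5t^2-(5\tau+1)t+4\tau-5\tau^2$ has discriminant $125\tau^2-70\tau+1$, which is negative on $[1/6,1/2]$.

We also have $B_i>0$. This is clear if $M_j\ge0$. Otherwise (4.8) and (4.10) give $|M_j|Z\le\tau/t_i$, so that $1-B_i\le(1+\tau)\kappa_i(1-\kappa_i)<1$.

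**Proposition 6.2.** *For each $\tau\in(\tau_0,1/2]$, the five equations (6.1) have independent differentials at every point of $\widetilde K$.*

*Proof.* Suppose that the differential of

$$\mathcal L=\sum_i(\alpha_iE_i+2\mu_iF_i)-\gamma\Psi$$

vanishes at a point of $\widetilde K$, the multipliers not being all zero. Regard $\mathcal L$ as a function of $u\in\mathbb R^2$. At that point $(u\cdot\partial_u-\rho\,\partial_\rho)\mathcal L=2\sum\mu_iF_i=0$, so both partial derivatives in $u$ vanish.

We use the identities

$$tM'=(1-\kappa)M-\kappa t,\qquad tL'=2(1-\kappa)L-2(1+\tau)\kappa^2t^2 .$$

On $\Psi=0$ we also have $t_i\partial_{t_i}\Psi=B_i$ and $\partial_Z\Psi=(1-m)/(1+Z)$. The derivatives of $\mathcal L$ with respect to $a_i$, $u_i$, $\zeta$ and $t_i$ give

$$\mu_iu_i=\alpha_ia_i, \tag{6.4}$$

$$\rho^2u_i(\alpha_jk_j-\alpha_i)+\mu_ia_i+\mu_jM_j\zeta=0, \tag{6.5}$$

$$\zeta\Big(\sum_i\alpha_i(t_i^2-L_iX_j)-\gamma\,\frac{1-m}{1+Z}\Big)+\sum_i\mu_iM_iu_j=0, \tag{6.6}$$

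$$\alpha_iP_i-\mu_i\kappa_it_i\zeta u_j=\gamma B_i/2. \tag{6.7}$$

In (6.7) we have used $\mu_iM_i\zeta u_j=-\alpha_iS_i$, which follows from $F_i=0$ and (6.4).

**Step 1: $u_1u_2\zeta\ne0$.** Suppose that $u_1=0$; the case $u_2=0$ is symmetric. Then $a_2=0$ and $M_1\zeta=0$. Equations (6.4) and (6.5) give $\mu_2=0$ and $\alpha_1a_1=\mu_1a_1=0$.

If $a_1\ne0$, then $\alpha_1=\mu_1=0$, and (6.7) gives $\gamma=0$ and $\alpha_2=0$. So $a_1=0$. Now $E_1=0$ rules out $t_1=1$. Hence $M_1\neq0$ and $\zeta=0$, and (6.6) gives $\mu_1=0$.

If instead $u_1u_2\ne0$ and $\zeta=0$, then $a_i=\mu_i=0$ at once.

In both situations $a_i=\mu_i=\zeta=0$, so $\rho\ne0$ and $t_1t_2=\tau$. When $u_1u_2\ne0$, (6.5) says that $\alpha_i=\alpha_jt_j^2$, and thus $\alpha_1=\alpha_2=0$. When $u_1=0$, (6.5) and (6.7) say that

$$\alpha_2=\alpha_1t_1^2,\qquad \alpha_1t_1(1+t_1X_2)=\alpha_2t_2 .$$

Then $\alpha_1(1+t_1X_2-\tau)=0$, and again $\alpha_1=\alpha_2=0$. By (6.7) all the multipliers vanish, a contradiction.

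From now on $u_1u_2\zeta\ne0$. Then $\mu_i=\alpha_ia_i/u_i$, and

$$S_i=M_i^2Z\,u_j^2/u_i^2. \tag{6.8}$$

Put

$$A_i=P_i+\kappa_it_iM_iZ\,u_j^2/u_i^2,\qquad N_i=t_i^2Z-V_i,\qquad \Theta=\frac{(1-m)Z}{1+Z}.$$

Equations (6.7), (6.5) and (6.6) become

$$2\alpha_iA_i=\gamma B_i, \tag{6.9}$$

$$\alpha_1S_1-\alpha_2S_2=X_1(\alpha_1-\alpha_2k_2)=X_2(\alpha_1k_1-\alpha_2), \tag{6.10}$$

$$\alpha_1N_1+\alpha_2N_2=\gamma\,\Theta. \tag{6.11}$$

**Step 2: $A_1,A_2>0$.** Suppose, for instance, that $A_2\le0$. Then $M_2<0$, so $t_1<1<t_2$, $A_1>0$ and $k_1<1<k_2$. By (6.3), $|M_2|u_1^2/u_2^2>t_2$, and (4.8) gives $u_1^2>u_2^2$.

By (6.9) we can choose the common sign of the multipliers so that $\alpha_1\ge0>\alpha_2$. As $S_2>0$, the left side of (6.10) is positive. Hence $\rho\neq0$ and $X_1>X_2$. But then

$$X_1(\alpha_1-\alpha_2k_2)\ge X_1(\alpha_1-\alpha_2)>X_2(\alpha_1-\alpha_2)\ge X_2(\alpha_1k_1-\alpha_2),$$

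contrary to (6.10).

We may therefore normalize $\gamma=1$, so that $\alpha_i=B_i/(2A_i)>0$. The rest of the proof contradicts (6.11).

**Step 3: preliminary estimates.** If $t_i\le1$, then $V_i\ge0$, $N_i\le t_i^2Z$ and

$$A_i\ge P_i\ge t_i+N_i+t_i^2X_j=c-t_i+X_i. \tag{6.12}$$

Since $N/(t+N)$ increases with $N\ge0$, we deduce

$$\alpha_iN_i\le\frac{B_i}2\,\frac{t_iZ}{1+t_iZ}\qquad\text{if } t_i\le1. \tag{6.13}$$

Let $W_i=X_i-k_iX_j$. Equation (6.10) gives $\alpha_1W_1+\alpha_2W_2=0$, and (4.6) can be written in the two forms

$$S_i+W_i=2t_i-c+t_i^2Z,\qquad N_i-W_i=c-2t_i-L_iZX_j. \tag{6.14}$$

We number the indices so that $W_1\le0\le W_2$. If $\rho=0$, both $W_i$ vanish, and we require in addition that $t_1\ge t_2$.

**Step 4: the case $t_1\ge c/2$, $t_2\le1$.** We first show that $B_2<2(1-m)$. If $t_1\ge1$, then $B_2\le1$ and $m\le0$. If $t_1<1$, then $0<M_1\le t_1$, and (4.9) gives

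$$1>Z\Big(\frac{t_1t_2}\tau-m\Big)\ge ZM_1\Big(\frac{t_2}\tau-M_2\Big)=\frac{(1+\tau)\kappa_2^2M_1Z}{1-\kappa_2}.$$

So $B_2<2-\kappa_2\le2(1-m)$, because $m\le\kappa_2/2$. By (6.13), it follows that $\alpha_2N_2<\Theta$.

Next we show that $N_1-W_1\le0$. For $t_1\le1$ this is immediate from (6.14). Let $t_1>1$. Then (6.14) gives $S_1>t_1^2Z$, so $u_2^2>u_1^2$ by (6.8) and (4.8). Hence $X_1\le X_2$.

By (4.10), $t_2<1/2\le c$ and $t_2Z\le1/(2t_1)$. The equation $E_2=0$ now yields $X_2\le t_2+t_2^2Z+X_2/4$. Therefore

$$ZX_2\le\tfrac43\,t_2Z(1+t_2Z)\le1/t_1 .$$

Since $-L_1\le\frac32(t_1^2-1)$, we get

$$N_1-W_1\le1-2t_1+\tfrac32\Big(t_1-\frac1{t_1}\Big)=1-\tfrac12\Big(t_1+\frac3{t_1}\Big)<0 .$$

Altogether,

$$\Theta=\alpha_1(N_1-W_1)+\alpha_2(N_2-W_2)\le\alpha_2N_2<\Theta,$$

which is absurd.

**Step 5: the remaining cases.** These are (a) $t_2>1$, and (b) $t_1<c/2$, $t_2\le1$. In both, $t_1<1$.

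Also $\rho\ne0$. Otherwise our numbering would force $t_2\le t_1<c/2$. Then (6.14) and (4.8) would give $S_i<t_i^2Z<M_i^2Z$ for both indices, contrary to (6.8).

So $0<X_1\le k_1X_2$, and $0<k_1\le t_1^2$. Moreover $k_1k_2<1$. In case (b) this holds because $k_2\le1$. In case (a) we have $-L_2\le\frac32t_2^2$, and (4.10) gives

$$k_1k_2\le(t_1t_2)^2(1+\tfrac32Z)\le\tfrac32\tau^2 .$$

It follows that $0\le-W_1<k_1W_2$. From $\alpha_1W_1+\alpha_2W_2=0$ we obtain

$$\alpha_2<\alpha_1k_1\le\alpha_1t_1^2. \tag{6.15}$$

*Case (a).* Here $m\le0$, $B_1\le1$ and $t_1<\tau$. So $\kappa_1<1/2$, and (6.3) gives $A_1\ge\frac15(1+\frac32X_1)$. Also $N_2\le t_2^2Z(1+\frac32X_1)$. Using (6.15), (6.13) and (4.10),

$$\alpha_2N_2\le\frac52(t_1t_2)^2Z\le\frac58\,\frac Z{1+Z},\qquad \alpha_1N_1\le\frac{t_1Z}2\le\frac14\,\frac Z{1+Z}.$$

The sum is less than $\Theta$, contrary to (6.11).

*Case (b).* Here $N_2\le Z$, and $A_1\ge c-t_1>t_1$ by (6.12). So (6.11) and (6.15) give $\Theta\le2\alpha_1t_1^2Z\le B_1t_1Z$, that is,

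$$1-m\le(1+Z)B_1t_1. \tag{6.16}$$

Since $\tau+t_1<(1+\tau)/2<1-t_1$, we have $L_1>2t_1^2$. On the other hand, $k_1>0$ means $L_1Z<t_1^2$, so $Z<1/2$. As $t_1<5/12$,

$$B_1=1+\frac{M_2L_1Z}{1-t_1^2}\le1+\frac{t_1^2}{2(1-t_1^2)}<\frac98 .$$

The right side of (6.16) is thus less than $\frac32\cdot\frac98\cdot\frac5{12}=\frac{45}{64}$. Its left side is at least $\frac34$, by (4.10). This contradiction ends the proof. ∎

**Corollary 6.3.** *For $\tau_0<\tau\le1/2$, $K$ is a compact smooth surface. The set $\Gamma$ is a regularly defined curve, smoothly embedded both in $K$ and in $\Sigma$.*

*Proof.* The first claim follows from Lemma 6.1 and Proposition 6.2. The equations (6.1) are even in $\rho$, so their differentials remain independent after restriction to $\rho=0$. This proves the claims about $\Gamma\subset K$.

We already know that $\Gamma\to\Sigma$ is injective. A tangent vector in the kernel of its differential has $da_i=d\zeta=0$, and then $dt_i=0$ by (4.6). So $du$ is orthogonal to $u$ and solves the same linear system of rank one as $u$. Hence $du=0$. ∎

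## 7. Deformation to the planar octagon

We first check that the topology does not depend on the bond angle. Let $I\subset(\tau_0,1/2]$ be a compact interval, and let $\Sigma_I$, $K_I$, $\Gamma_I$ be the unions of the corresponding sets over $\tau\in I$. By Sections 5 and 6 they are compact manifolds, with boundary over the ends of $I$. Their projections to $I$ are submersions, and $\Gamma_I$ is a submanifold of the other two.

We argue as in the proof of Ehresmann's theorem. Lift $d/d\tau$ to a vector field on $\Gamma_I$, and extend it by partitions of unity to lifts on $\Sigma_I$ and on $K_I$. The two flows agree on $\Gamma_I$. By (6.2) they define homeomorphisms between the spaces $\mathcal C(\vartheta)$ which preserve $\Sigma$ and $K$.

It is therefore enough to consider $\tau=\tau_0+\varepsilon^2$ with $\varepsilon>0$ small. By compactness and Fenchel's theorem, all conformations are then close to the regular octagon. In other words, $y=(a_1,a_2,\xi_1,\xi_2,\zeta)$ is close to $0$ and $t_i$ is close to $T_0$.

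The implicit function theorem solves (4.6) analytically for $t_i$:

$$t_i=\frac c2+\frac12\big(a_i^2+\xi_i^2-\tau_0(\zeta^2+\xi_j^2)\big)+O\big((|y|^2+\varepsilon^2)^2\big).$$

Using $1-\tau_0=2T_0$, equation (4.7) becomes

$$\frac{T_0}2\,Q(y)=\sqrt2\,\varepsilon^2+O\big((|y|^2+\varepsilon^2)^2\big), \tag{7.1}$$

where

$$Q(y)=a_1^2-2T_0a_1a_2+a_2^2+2T_0(\xi_1^2+\xi_2^2)+2T_0(1-T_0)\zeta^2 .$$

This form is positive definite, so $|y|=O(\varepsilon)$.

Replace $y$ by $\varepsilon y$ and $\rho$ by $\varepsilon\rho$. Divide (7.1) by $\varepsilon^2$ and $F_i$ by $\varepsilon$. The rescaled solutions stay in a bounded set, and the rescaled equations extend analytically to $\varepsilon=0$. There $M_i=T_0$, and they read

$$Au=0,\qquad Q(y)=\frac{2\sqrt2}{T_0},\qquad\text{where}\quad A=\begin{pmatrix}a_1&T_0\zeta\\T_0\zeta&a_2\end{pmatrix}.$$

The limit of $\Sigma$ is the ellipsoid defined by $\xi_1=\xi_2=0$ and the second equation.

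The limit equations for $K$ and $\Gamma$ are regular. Indeed, the two equations $Au=0$ are independent in $(a_1,a_2,\zeta)$ for every $u\in S^1$. The dilations of $(a_1,a_2,\zeta,\rho)$ preserve them and change $Q$. The limit of $\Gamma$ is embedded in the ellipsoid, as in Corollary 6.3. So the flow argument applies again on an interval $0\le\varepsilon\le\varepsilon_0$.

Put $w=(\xi_1,\xi_2)$. The limit space is the section of the cone $Aw=0$ by a level set of $Q$, and radial projection identifies it with the space $\mathcal M$ of (1.1). The subset $w=0$ is a sphere. The points coming from $K$ are

$$A=\sigma\,u^\perp(u^\perp)^{\mathsf T},\qquad w=\rho u,\qquad \sigma^2+\rho^2=1,\quad u\in S^1,$$

where $u^\perp=(-u_2,u_1)$. They form the subset $\det A=0$.

This subset is the quotient of a torus by $(\sigma,\rho,u)\mapsto(\sigma,-\rho,-u)$. The involution is free and reverses orientation, so the quotient is a Klein bottle. Its halves $\sigma\ge0$ and $\sigma\le0$ are Möbius bands, and their central circles form the set $\rho=0$. We have thus reached our main result.

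**Theorem 7.1.** *Let $\arccos(-1/3)\le\vartheta<3\pi/4$. Then the conformation space $\mathcal C(\vartheta)$ is homeomorphic to $\mathcal M$. More precisely:*

1. *The symmetric conformations form a $2$-sphere $\Sigma$.*
2. *The closure of the set of non-symmetric conformations is a Klein bottle $K$.*
3. *The intersection $\Sigma\cap K$ consists of two disjoint circles. They are the central circles of two Möbius bands whose union is $K$, and they are the only points at which $\mathcal C(\vartheta)$ is not a surface.*

**Corollary 7.2.** *For these angles, $\mathcal C(\vartheta)$ is homotopy equivalent to $S^1\vee S^2\vee S^2$. In particular, any two conformations are joined by a motion that preserves all bond lengths and bond angles.*

*Proof.* The set $w=0$, $\det A\ge0$ consists of two disjoint discs, bounded by the two circles. Collapsing each disc to a point does not change the homotopy type. It turns both $\Sigma$ and $K$ into spheres, and these have exactly two points in common. ∎

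## 8. Illustrative examples

**Example 8.1 (crown and boat–boat).** The crown has $x_1=x_2=z=0$ and $a_1=a_2=a$, where $(c+a^2)^2=4\tau(1+a^2)$. The two points $z=\pm z_*$ of Section 5 are boat–boat forms. At the tetrahedral angle they are the exceptional conformations: the even vertices form a square, and the odd ones lie alternately above and below the midpoints of its sides. All these conformations belong to $\Sigma\setminus K$.

**Example 8.2 (boat–chair).** Setting $\xi_1=\zeta=a_2=0$ gives conformations with a mirror plane through $p_2$ and $p_6$. With $t_1=t$ and $t_2=\tau/t$, the equations are solved explicitly by

$$\xi_2^2=\frac{2\tau}t-c,\qquad a_1^2=2(1+\tau)t-c\,(1+t^2).$$

This curve lies in $K$. At the tetrahedral angle, $t$ runs over $[3-2\sqrt2,\,2]$, and the curve meets the sphere at $t=2$.

**Example 8.3 (centrally symmetric forms).** For $a_1=a_2=\zeta=0$ the ring has a centre of symmetry. The equations reduce to

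$$t_1t_2=\tau,\qquad (1-\tau^2)\,\xi_i^2=2t_i-c+t_i^2(2t_j-c).$$

In the planar limit this family becomes the circle $A=0$ of $\mathcal M$, which is the common boundary of the two Möbius bands.

## 9. Conclusions and directions for further research

We have proved the description found numerically in [9], for all bond angles from the tetrahedral one up to that of the planar octagon. The sphere comes from the half-turn symmetry. The Klein bottle is already present in the quadratic approximation at the planar ring, and Proposition 6.2 shows that it persists over the whole range.

Our argument does not cover angles below the tetrahedral one, since $\tau\le1/2$ is used in Lemma 4.1 and in Section 6. It would be interesting to find the first angle at which the topology changes. A second question is what becomes of the two circles when the bond lengths or angles are made slightly unequal, as happens in substituted rings.
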